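\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\bf C}}
\def\PA{\mathop{\rm Pic}\nolimits^0(A)}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\ot{\otimes}
\def\dd{{\rm d}}
\def\phi{\varphi}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title[Divisors of low degree on abelian varieties]{A short proof of the
Debarre--Hacon theorems on divisors of low degree on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debarre and Hacon on singularities of
divisors of low degree on a simple abelian variety, in the stronger form due to
Pareschi. The method also yields their theorem on indecomposable polarizations
of degree at most two.
\end{abstract}

\maketitle

\section{Introduction}

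Koll\'ar proved in \cite{kol} that a principally polarized abelian variety and
its theta divisor form a log canonical pair. Ein and Lazarsfeld \cite{EL} brought
generic vanishing into the subject and showed that irreducible theta divisors are
normal, with rational singularities. Hacon then studied multiples of a principal
polarization \cite{hac1} and polarizations of degree $2$ \cite{hac2}. In
\cite{DH}, Debarre and Hacon treated polarizations of any degree $d$ on simple
abelian varieties of dimension $g>(d+1)^2/4$, and conjectured that $g>d$ is
enough. Pareschi proved this conjecture in \cite{par}, and Jiang and Liu built on
his arguments in \cite{JL} to study nonsimple abelian varieties.

These proofs draw on a large body of theory. The one in \cite{DH} needs the
generic vanishing and linearity theorems of Green and Lazarsfeld and the
nonvanishing results of \cite{EL} and \cite{hac1}. The one in \cite{par} needs the
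same theorems of Green and Lazarsfeld and several statements from \cite{DH}. It
adds the Fourier--Mukai transform, the ampleness of M-regular sheaves, Le Potier's
vanishing theorem, and the Evans--Griffith syzygy theorem.

In this article, we give a proof that quotes none of these results. Let
$(A,\ell)$ be a polarized abelian variety of degree $d$ and dimension $g>d$. We
obtain the following (see Theorems \ref{main} and \ref{main2}).

If $A$ is {\em simple}, {\em the divisors in $\ell$ are normal with rational
singularities, and for $D\in m\ell$, the pair $(A,\frac1mD)$ is log terminal
except when $\frac1mD$ is a prime divisor.} If $(A,\ell)$ is merely {\em
indecomposable} and $d\le2$, {\em the same holds for prime divisors in $\ell$ and
for those $D$ with $\lfloor\frac1mD\rfloor=0$.}

Here is the argument for $A$ simple. As in the earlier papers, one must show that
the subscheme $Z$ defined by an adjoint or multiplier ideal is empty. Let $L$
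represent $\ell$, and let $W_a\subset H^0(A,L)$ be the space of sections that
vanish on $Z+a$.
\begin{itemize}
\item The dimension $h$ of $W_a$ is constant outside a finite subset of $A$. This
comes from the fact that twisted holomorphic forms are closed.
\item We have $h>0$, by the K\"unneth formula on $A\times A$.
\item If $Z$ is nonempty, $W_a$ moves with $a$. One can then choose a section $s$
and a hyperplane $H\not\ni s$ such that $\{a\mid s\in W_a\}$ and
$\{a\mid W_a\subset H\}$ are both nonempty. These sets are disjoint and have
codimensions at most $d-h$ and $h$. A simple abelian variety of dimension $g>d$
has no room for them.
\end{itemize}

The last step is the main new point. The spaces $W_a$ and the first of the two
sets appear in \cite{DH}, Lemma 5, where intersecting $h+1$ sets of that kind
leads to the quadratic bound. The device of pulling back two disjoint Schubert
varieties is borrowed from work on morphisms to Grassmannians that began with
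Tango (\cite{tan}; see \cite{NO}, \cite{MOS}). The statements in the first two
steps are special cases of theorems of Green and Lazarsfeld (\cite{GL1},
\cite{GL2}) and of Pareschi and Popa \cite{PP}; we give short direct proofs.

All three steps are carried out in \S\,\ref{loci}. Besides the standard facts
recalled in \S\,\ref{ideals} and \S\,\ref{av}, they use only classical Hodge
theory and base change. Section \ref{nonsimple} serves for Theorem \ref{main2}
alone. The ground field is $\C$ throughout.

\section{Adjoint and multiplier ideals}\label{ideals}

Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $g$. We
recall two constructions. Each produces a subscheme $Z\subset A$, a smooth
projective variety $X$ (possibly disconnected), and a morphism $f:X\to A$ that is
generically finite onto its image on every component.

\medskip
\noindent{\bf The adjoint case.} Let $E\in|L|$ be a prime divisor and let
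$f:X\to E$ be a desingularization. The {\em adjoint ideal} $\cI_Z=\cJ(A,E)$ is
trivial outside the singular locus of $E$, and there is an exact sequence
$$0\to\cO_A\to L\ot\cI_Z\to f_*\omega_X\to0 .$$
The scheme $Z$ is empty exactly when $E$ is normal with rational singularities
(\cite{EL}, Proposition 3.1; \cite{laz}, Proposition 9.3.48).

\medskip
\noindent{\bf The multiplier case.} Let $D$ be the divisor of a nonzero section
$\theta$ of $L^m$, and assume $\lfloor\frac1mD\rfloor=0$. The {\em multiplier
ideal} $\cI_Z=\cI(A,\frac1mD)$ consists of the functions $u$ for which
$|u|^2|\theta|^{-2/m}$ is locally integrable. It is trivial outside the singular
locus of $D_{\rm red}$, and $Z$ is empty exactly when the pair $(A,\frac1mD)$ is
(Kawamata) {\em log terminal} (\cite{laz}, \S\,9.3).

Let $X$ be a desingularization of the cyclic cover $\{y^m=\theta\}$ of $A$, taken
in the total space of $L$. Then $L\ot\cI_Z$ is a direct summand of $f_*\omega_X$
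(cf.\ \cite{EV}, \S\,3). Indeed, the sections of $f_*\omega_X$ on an open set $U$
are the holomorphic $g$-forms on the \'etale cover of $U\smallsetminus D$ that are
square integrable above compact subsets of $U$. The $m$th roots of unity act on
this sheaf, and one eigensheaf consists of the forms
$(s/y)\,\dd z_1\wedge\dots\wedge\dd z_g$, with $s$ a section of $L\ot\cI_Z$.

\medskip
In both cases, we have
\begin{equation}\label{codim}
\dim Z\le g-2 ,
\end{equation}
with the convention $\dim\varnothing=-\infty$. By the Grauert--Riemenschneider
theorem, $R^jf_*\omega_X=0$ for $j>0$ (\cite{laz}, Theorem 4.3.9). Since a
nontrivial $P\in\PA$ has no cohomology, the map $L\ot\cI_Z\to f_*\omega_X$ induces
in both cases injections
\begin{equation}\label{inj}
H^i(A,L\ot\cI_Z\ot P)\hookrightarrow H^i(X,\omega_X\ot f^*P)
\end{equation}
for all $i$ and all nontrivial $P\in\PA$.

\section{Abelian varieties and their subvarieties}\label{av}

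A {\em polarization} $\ell$ on $A$ is the numerical class of an ample line bundle
$L$. Such a bundle has no higher cohomology, and $d=h^0(A,L)>0$ is the {\em
degree} of $\ell$. Writing $\tau_a(x)=x+a$, we have an isogeny $\phi_L:A\to\PA$
given by $\phi_L(a)=\tau_a^*L\ot L^{-1}$. The notation $D\in m\ell$ means that $D$
is an effective divisor of class $m\ell$. As $\PA$ is divisible, we can then choose
$L$ so that $D\in|L^m|$, and we always do so.

We call $A$ {\em simple} if its only abelian subvarieties are $0$ and $A$. In that
case $\PA$ is simple too, and nonzero effective divisors on $A$ are ample. We call
$(A,\ell)$ {\em indecomposable} if it does not split as a product of two nonzero
polarized abelian varieties.

For any closed subscheme $Z\subsetneq A$, consider the closed sets
$$V_i=\{P\in\PA\mid H^i(A,L\ot\cI_Z\ot P)\ne0\},\qquad
V_{>0}=\bigcup_{i>0}V_i .$$
Pulling back by $\tau_a$, we find
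\begin{equation}\label{transl}
\phi_L(a)\in V_i\iff H^i(A,L\ot\cI_{Z+a})\ne0 .
\end{equation}
For $i>0$, the space $H^i(A,L\ot\cI_Z\ot P)$ is a quotient of
$H^{i-1}(Z,(L\ot P)|_Z)$, so that
\begin{equation}\label{easy}
V_i\ne\varnothing\ \Longrightarrow\ \dim Z\ge i-1 .
\end{equation}

Finally, let $S$ be an irreducible closed subvariety of an abelian variety, and let
$\langle S\rangle$ be the abelian subvariety generated by $S-S$. We translate all
tangent spaces to the origin. If $\Omega$ is a nonempty open subset, for the
classical topology, of the smooth locus of $S$, then
\begin{equation}\label{span}
T_0\langle S\rangle=\sum_{s\in\Omega}T_sS .
\end{equation}
Indeed, the map $S^{2r}\to\langle S\rangle$ sending $(s_j)$ to $\sum(-1)^js_j$ is
onto for $r$ large, hence is a submersion at some point of the Zariski dense set
$\Omega^{2r}$.

\section{Singularities of divisors of low degree}

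We state the two theorems and deduce them from lemmas whose proofs occupy
\S\,\ref{loci} and \S\,\ref{nonsimple}. The first is \cite{par}, Theorem A. It
contains \cite{DH}, Theorem 1, because $(d+1)^2/4\ge d$.

\begin{theo}\label{main}
Let $\ell$ be a polarization of degree $d$ on a {\em simple} abelian variety $A$
of dimension $g>d$.
\begin{itemize}
\item[{\rm a)}] Any $E\in\ell$ is a prime divisor, and is normal with rational
singularities.
\item[{\rm b)}] Let $m\ge2$ and $D\in m\ell$. Either $D=mE$ for some $E\in\ell$,
or the pair $(A,\frac1mD)$ is log terminal.
\end{itemize}
\end{theo}

The second is \cite{DH}, Theorem 2.

\begin{theo}\label{main2}
Assume that $(A,\ell)$ is {\em indecomposable}, of degree $d\le2$ and dimension
$g>d$.
\begin{itemize}
\item[{\rm a)}] Any prime $E\in\ell$ is normal with rational singularities.
\item[{\rm b)}] For $m\ge2$, any $D\in m\ell$ with $\lfloor\frac1mD\rfloor=0$
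gives a log terminal pair $(A,\frac1mD)$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D\in m\ell$, with $m\ge1$, and suppose that $D\ge mE$ for some prime divisor
$E$. If $D\ne mE$, the divisor $D-mE$ is ample, hence so is $L(-E)$. For the
subscheme $Z=E$, we then have $V_{>0}=\varnothing$ and $V_0=\PA$, which Lemma
\ref{grass} forbids. Thus either $\lfloor\frac1mD\rfloor=0$, or $D=mE$ with
$E\in\ell$ prime. For $m=1$, this says that all divisors in $\ell$ are prime.

It remains to see that $Z$ is empty in both cases of \S\,\ref{ideals}. The set
$V_{>0}$ is finite by (\ref{inj}) and Corollary \ref{finite}, and $V_g$ is empty by
(\ref{codim}) and (\ref{easy}). Lemma \ref{nonvan} gives $V_0=\PA$, and Lemma
\ref{grass} gives $Z=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We keep the plan of \cite{DH}. Suppose that $Z$ is nonempty in one of the cases of
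\S\,\ref{ideals}. By Lemma \ref{bound} and (\ref{codim}), we have $\dim V_i<g-i$ for
$i>0$. By Lemma \ref{nonvan} and (\ref{transl}), every translate of $Z$ lies on a
member of $|L|$. This is absurd if $d=1$.

Let $d=2$. If $|L|$ had a fixed component, $(A,\ell)$ would have a nonzero
principally polarized factor (\cite{BL}, Theorem 4.3.1) and would be decomposable.
So the quotient $\psi$ of two independent sections of $L$ is a rational function
whose polar divisor belongs to $|L|$. For $z,z'\in Z$ and $a$ general, the points
$z+a$ and $z'+a$ lie on the same member of $|L|$, that is,
$\psi(z+a)=\psi(z'+a)$. Translation by $z-z'$ therefore preserves $\psi$ and its
polar divisor, so $z-z'\in\ker\phi_L$. Hence $Z$ is finite, and so is $V_1$ by Lemma
\ref{bound}.

Fix $z\in Z$. Whenever $z+a$ is a base point of $|L|$, the restriction
$H^0(A,L)\to H^0(Z+a,L|_{Z+a})$ is not onto, so $\phi_L(a)\in V_1$. But the base
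locus is the intersection of two ample divisors and has dimension $g-2>0$, a
contradiction.
\end{proof}

\section{Cohomological loci and Schubert conditions}\label{loci}

We use two facts from Hodge theory. Let $X$ be a smooth projective variety of
dimension $n$, with a K\"ahler form $\kappa$, and let $Q$ be a line bundle on $X$
with a flat unitary connection. First, holomorphic $Q$-valued forms are closed for
this connection. Second, the hard Lefschetz theorem gives isomorphisms
\begin{equation}\label{HL}
H^0(X,\Omega_X^{n-i}\ot Q)\xrightarrow{\ \sim\ }H^i(X,\omega_X\ot Q),\qquad
\alpha\mapsto[\kappa^i\wedge\alpha].
\end{equation}

The universal cover of $\PA$ is the space $T$ of translation invariant
$(0,1)$-forms on $A$. To $\gamma\in T$ corresponds the line bundle $P_\gamma$
obtained by endowing $A\times\C$ with the operator $\bar\partial+\gamma$. Its flat
unitary connection is $(\partial-\bar\gamma)+(\bar\partial+\gamma)$. The next lemma
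is a form of the basic observation of Green and Lazarsfeld (\cite{GL1},
\cite{GL2}). We derive it from the fact that the $(1,0)$-part of this connection
depends {\em antiholomorphically} on $\gamma$.

\begin{lemm}\label{forms}
Let $f:X\to A$ be a morphism from a smooth projective variety, let $S$ be an
irreducible closed subvariety of $\PA$, and let $P\in S$ be general. Every
$\alpha\in H^0(X,\Omega_X^r\ot f^*P)$ satisfies
$$f^*\bar\eta\wedge\alpha=0\qquad\text{for all }\eta\in T_0\langle S\rangle\subset T.$$
\end{lemm}

\begin{proof}
Take for $P$ a smooth point of $S$ near which $h^0(X,\Omega^r_X\ot f^*P)$ is
constant on $S$. Parametrize a neighborhood of $P$ in $S$ by
$t\mapsto P_{\gamma(t)}$, where $\gamma$ is a holomorphic map from a small ball to
$T$ and $P_{\gamma(0)}=P$. By Grauert's base change theorem, $\alpha$ extends to a
family of holomorphic $f^*P_{\gamma(t)}$-valued forms. In other words,
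$\alpha=\alpha_0$ for a smooth family of $(r,0)$-forms $\alpha_t$ on $X$, {\em
holomorphic in $t$}, with $\bar\partial\alpha_t+f^*\gamma(t)\wedge\alpha_t=0$. Since
$\alpha_t$ is closed for the unitary connection,
$$\partial\alpha_t=f^*\overline{\gamma(t)}\wedge\alpha_t .$$

At each point of $X$, the expression
$\partial\alpha_t-f^*\overline{\gamma(u)}\wedge\alpha_t$ is a convergent power
series in $t$ and $\bar u$. It vanishes for $u=t$, so all its coefficients are zero.
Comparing its values at $(t,u)=(0,u)$ and $(0,0)$, we get
$$f^*\bigl(\overline{\gamma(u)-\gamma(0)}\bigr)\wedge\alpha=0$$
for all small $u$. The linear span of the vectors $\gamma(u)-\gamma(0)$ contains the
tangent spaces to $S$ at all points near $P$. By (\ref{span}), it contains
$T_0\langle S\rangle$.
\end{proof}

\begin{coro}\label{finite}
Assume that $A$ is simple and that $f$ is generically finite onto its image on every
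component of $X$. For $i>0$, only finitely many $P\in\PA$ satisfy
$H^i(X,\omega_X\ot f^*P)\ne0$.
\end{coro}

\begin{proof}
We may assume $X$ connected, of dimension $n$. These $P$ form a Zariski closed set.
If it contains an irreducible curve $S$, then $T_0\langle S\rangle=T$ by
simplicity. By (\ref{HL}) and Lemma \ref{forms}, some nonzero twisted
$(n-i)$-form has zero wedge product with the pullbacks of all holomorphic
$1$-forms on $A$. These pullbacks span the cotangent space at a general point of
$X$, so this is impossible in degree $n-i<n$.
\end{proof}

Now let $Z\subsetneq A$ be any closed subscheme, with loci $V_i$ as in
\S\,\ref{av}. Define $p,q,\delta:A\times A\to A$ by $p(x,a)=x$, $q(x,a)=a$, and
$\delta(x,a)=x-a$. Any two of these maps are the components of an automorphism of
$A\times A$. The sheaf
$$\cG=p^*L\ot\delta^*\cI_Z\subset p^*L$$
is therefore flat over $A$ via $q$, and its restriction to $q^{-1}(a)$ is
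$L\ot\cI_{Z+a}$. The following is a case of the nonvanishing theorem for
M-regular sheaves of \cite{PP}.

\begin{lemm}\label{nonvan}
If $\dim V_i<g-i$ for all $i\in\{1,\dots,g\}$, then $V_0=\PA$.
\end{lemm}

\begin{proof}
As $\dim Z<g$, the space $H^g(A,\cI_Z)$ maps onto $H^g(A,\cO_A)\ne0$. The K\"unneth
formula for the projections $p$ and $\delta$ gives
$$H^g(A\times A,\cG)\supset H^0(A,L)\ot H^g(A,\cI_Z)\ne0 .$$
By the Leray spectral sequence for $q$, we have $H^{g-i}(A,R^iq_*\cG)\ne0$ for some
$i\in\{0,\dots,g\}$. By base change and (\ref{transl}), the support of $R^iq_*\cG$
lies in $\phi_L^{-1}(V_i)$, so $\dim V_i\ge g-i$. The hypothesis forces $i=0$.
\end{proof}

The next statement goes back to Barth, and its proof by tangent spaces is well
known (see \cite{deb}, and \cite{DM} for the history). We include it for
completeness.

\begin{lemm}\label{barth}
Let $F$ and $G$ be irreducible closed subvarieties of a simple abelian variety $A$.
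If $\dim F+\dim G>g$, then $F\cap G$ is infinite.
\end{lemm}

\begin{proof}
Set $Y=F-G$. The fiber of the difference map $F\times G\to Y$ over $y\in Y$ is
isomorphic to $F\cap(G+y)$ and has positive dimension. It is thus enough to prove
$Y=A$, for we can then take $y=0$.

Let $y$ be a smooth point of $Y$ and let $C\subset F\cap(G+y)$ be an irreducible
curve. For each smooth point $c$ of $C$, we have $c-y\in G$, so the translate
$C-(c-y)$ lies in $Y$. Hence $T_cC\subset T_yY$. Since $\langle C\rangle=A$, we get
$T_yY=T_0A$ from (\ref{span}), and $Y=A$.
\end{proof}

We come to the only step in the proof of Theorem \ref{main} that involves the
degree.

\begin{lemm}\label{grass}
Assume that $A$ is simple and $g>d$. If $V_{>0}$ is finite and $V_0=\PA$, then $Z$
is empty.
\end{lemm}

\begin{proof}
Set $W=H^0(A,L)$ and $W_a=H^0(A,L\ot\cI_{Z+a})\subset W$. Let $U\subset A$ be the
complement of the finite set $\phi_L^{-1}(V_{>0})$. By (\ref{transl}) and base
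change, $\cW=(q_*\cG)|_U$ is a subbundle of $W\ot\cO_U$ with fibers $W_a$. Its rank
$h$ is positive because $V_0=\PA$.

Suppose $Z\ne\varnothing$. Choose $b\in U$ and a nonzero $s\in W_b$. The section $s$
cannot vanish on $Z+a$ for all $a\in U$, so $s\notin W_c$ for some $c\in U$. Choose
a linear form $\lambda$ on $W$ with $\lambda(W_c)=0$ and $\lambda(s)=1$. The closed
subsets
$$F=\{a\in U\mid s\in W_a\}\quad\text{and}\quad G=\{a\in U\mid\lambda(W_a)=0\}$$
of $U$ contain $b$ and $c$ respectively. They are {\em disjoint}, since
$\lambda(s)\ne0$.

The set $F$ is the zero locus of a section of $(W\ot\cO_U)/\cW$, a bundle of rank
$d-h$. The set $G$ is the zero locus of a section of $\cW^\vee$, a bundle of rank
$h$. Any irreducible components $F_0$ of $F$ and $G_0$ of $G$ therefore satisfy
$$\dim F_0+\dim G_0\ge(g-d+h)+(g-h)=2g-d>g .$$
Their closures in $A$ can only meet in the finite set $A\smallsetminus U$. This
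contradicts Lemma \ref{barth}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Cohomological loci on nonsimple abelian varieties}\label{nonsimple}

When $A$ is arbitrary, the following bound takes the place of Corollary
\ref{finite}. It is due to Debarre and Hacon (\cite{DH}, Lemma 6), who obtain it
from the structure theorem for cohomological loci and Koll\'ar's torsion-freeness
theorem. We obtain it from Lemma \ref{forms}.

\begin{lemm}\label{bound}
In both cases of \S\,\ref{ideals}, we have $\dim V_i\le\dim Z+1-i$ for all $i>0$.
\end{lemm}

\begin{proof}
Let $S$ be an irreducible component of $V_i$ and set
$k=\dim\langle S\rangle\ge\dim S$. We prove $\dim Z\ge k+i-1$. For $k=0$, this is
(\ref{easy}), so assume $k>0$. Let $\pi:A\to B$ be dual to the inclusion
$\langle S\rangle\subset\PA$. It is surjective with connected fibers, and if
$\dd w_1,\dots,\dd w_k$ is a basis of $H^0(B,\Omega^1_B)$, the conjugates of the
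forms $\pi^*\dd w_j$ span $T_0\langle S\rangle$.

Take $P\in S$ general, hence nontrivial, and a nonzero class
$\xi\in H^i(A,L\ot\cI_Z\ot P)$. Replace $X$ by a connected component on which the
image of $\xi$ under (\ref{inj}) is nonzero, and set $n=\dim X$ and
$\rho=\pi\circ f$. By (\ref{HL}), that image is $[\kappa^i\wedge\alpha]$ for a
nonzero holomorphic $f^*P$-valued $(n-i)$-form $\alpha$. Lemma \ref{forms} gives
\begin{equation}\label{killed}
\rho^*\dd w_j\wedge\alpha=0\qquad\text{for }j=1,\dots,k .
\end{equation}
As in the proof of Corollary \ref{finite}, this rules out $k=g$. The fibers of $\pi$
thus have positive dimension, so they meet $f(X)$, which is $A$ or an ample divisor.
Hence $\rho$ is onto.

Let $b\in B$ be general, and denote by $A_b$, $X_b$, and $Z_b$ the fibers over $b$.
Along $X_b$, the map $\rho$ is smooth and $\alpha$ is not identically zero. By
(\ref{killed}), we can write, locally near $X_b$,
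$$\alpha=\rho^*(\dd w_1\wedge\dots\wedge\dd w_k)\wedge\beta ,$$
with $\beta$ unique modulo the forms $\rho^*\dd w_j$. The restrictions of the local
forms $\beta$ glue to a nonzero holomorphic $f^*P$-valued $(n-k-i)$-form $\beta_b$
on $X_b$. Under the isomorphism $\omega_X|_{X_b}\simeq\omega_{X_b}$ defined by
$\dd w_1\wedge\dots\wedge\dd w_k$, the class $[\kappa^i\wedge\alpha]$ restricts to
$$[(\kappa|_{X_b})^i\wedge\beta_b]\in H^i(X_b,\omega_{X_b}\ot f^*P).$$
This class is nonzero by (\ref{HL}) applied to $X_b$, which has dimension $n-k$.

The same class is obtained by first restricting $\xi$ to $A_b$, then pulling back to
$X_b$ and applying the map $f^*(L\ot\cI_Z)\to\omega_X$. Therefore
$$H^i\bigl(A_b,(L\ot\cI_Z\ot P)|_{A_b}\bigr)\ne0 .$$
By generic flatness, $\cI_Z|_{A_b}$ is the ideal of $Z_b$ in $A_b$. Applying
(\ref{easy}) on $A_b$, a translate of an abelian variety, we find that $Z_b$ is
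nonempty, of dimension at least $i-1$. Since $b$ is general in $B$, we conclude that
$\dim Z\ge k+i-1$.
\end{proof}

\end{document}
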